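# Anharmonic Crystal Waves in Supersolid Spin–Orbit-Coupled Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stripes of a spin–orbit-coupled Bose–Einstein condensate support crystal waves, whose analytic theory has so far been limited to linear response. We extend it to finite amplitude and show that the velocity of a crystal wave depends linearly on its own strain. This occurs even for equal populations and equal intraspecies interactions, where an ordinary binary mixture forbids it by symmetry. We obtain the corresponding Grüneisen parameter in closed form, to second order in the Raman coupling at any density and to all orders in the Raman coupling at low density. As a consequence, a spin quench generates a resonant second harmonic of the stripe displacement, compression and dilatation solitons are inequivalent, and the crystal phonon decays at zero temperature at a rate proportional to the fifth power of its wave number.

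---

A supersolid combines phase coherence with a spontaneously formed density pattern. Bose–Einstein condensates with Raman-induced spin–orbit coupling (SOC) [1] realize this state in their stripe phase [2,3], which has two Goldstone branches [4,5]. Geier *et al.* [6] showed that the lower branch, of spin character, is a phonon of the stripe lattice. They calculated the fringe oscillation that follows a spin quench, to first order in the amplitude and to second order in the Raman coupling. A stripe compression mode has since been observed and described by a mixture of two dressed condensates [7]. Linear hydrodynamics has been formulated for arbitrary propagation direction [8].

Beyond linear response, uniformly moving stripes [9] and uniformly strained stripes [10] have been studied, and Ref. [10] also treats large spin-dipole oscillations numerically. To our knowledge, the self-interaction of a crystal wave has not been calculated. The closest result concerns mixtures without SOC. There, Kamchatnov *et al.* [11] showed that spin waves obey a Gardner equation, whose quadratic term vanishes for a balanced mixture with equal intraspecies couplings.

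In this Letter, we show that the stripe crystal has a quadratic nonlinearity in precisely this symmetric situation, and we calculate it. The result of Ref. [6] is recovered as the linear limit of a finite-amplitude theory, which at low density is not restricted to weak Raman coupling.

*Origin of anharmonicity.—* The stripes are interference fringes between two condensates, which occupy the two wells of the lower single-particle band. Their relative momentum fixes the fringe spacing. If the wells were parabolic and the interactions independent of momentum, exchanging the condensates would be a symmetry that turns compression into dilatation. The sound velocity would then be even in the strain.

Two effects break this equivalence. Each well is skewed, because the barrier lies on one side only. In addition, the two spinors become more alike as their momenta approach each other, which changes their interaction. The condensates can still be exchanged if the SOC axis is reflected at the same time, but this leaves the fringe spacing unchanged. An energy cubic in the strain is therefore allowed.

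*Theoretical framework.—* We set $\hbar=m=1$ and use the Gross–Pitaevskii (GP) energy at zero detuning,

$$
E=\int d\mathbf r\,\Big\{\Psi^\dagger\Big[\tfrac12(\mathbf p-k_0\sigma_z\mathbf e_x)^2+\tfrac{\Omega}{2}\sigma_x\Big]\Psi+\tfrac{g_{nn}}2(\Psi^\dagger\Psi)^2+\tfrac{g_{ss}}2(\Psi^\dagger\sigma_z\Psi)^2\Big\},
\tag{1}
$$

with $g_{nn}>g_{ss}>0$. For mean density $\bar n$ we define $G_{nn}=\bar ng_{nn}$ and $G_{ss}=\bar ng_{ss}$. We also use $E_r=k_0^2/2$ and $\tilde\Omega=\Omega/4E_r$.

Uniform stripes have the form $\Psi=e^{i\theta}F(\varphi)$, where $F(\varphi+\pi)=-F(\varphi)$ and the phases $\theta,\varphi$ are linear in space and time [9]. The phase of the density fringes is $\chi=2\varphi$. These states are labeled by

- the density $n=\langle F^\dagger F\rangle$,
- the dressed spin density $s=\langle F^\dagger(-i\partial_\varphi)F\rangle$,
- the gradients $\mathbf v=\nabla\theta$ and $\mathbf k=\nabla\varphi$,

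where brackets denote an average over one period. The ground state has $s=0$, $\mathbf v=0$ and $\mathbf k=k_1\mathbf e_x$. Slow modulations of any amplitude follow from Whitham's averaged Lagrangian [12],

$$
\mathcal L=-n\,\partial_t\theta-s\,\partial_t\varphi-\mathcal E(n,s,\mathbf v,\mathbf k),
\tag{2}
$$

where $\mathcal E$ is the energy density of the uniform state.

Consider a wave that depends on $\xi=\hat{\mathbf q}\cdot\mathbf r$, and write

$$
n=\bar n+N,\qquad s=S,\qquad \mathbf v=V\hat{\mathbf q},\qquad \mathbf k=k_1\mathbf e_x+U\hat{\mathbf q}.
$$

The strain is $\eta=U/k_1$. It measures the compression of the fringes for $\hat{\mathbf q}=\mathbf e_x$ and their tilt for $\hat{\mathbf q}\perp\mathbf e_x$. The vector $Y=(N,S,V,U)$ obeys

$$
\partial_tY+J\,\partial_\xi\nabla_Y\mathcal E=0,
\tag{3}
$$

where the matrix $J$ exchanges $N\leftrightarrow V$ and $S\leftrightarrow U$. A small crystal wave of velocity $c_s$ satisfies $(\mathcal E''-c_sJ)Y=0$, with $\mathcal E''$ the Hessian at the ground state.

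At finite amplitude, each value of the strain travels at its own velocity. We define the Grüneisen parameter $\gamma$ by

$$
c=c_s\,[1+\gamma\,\hat q_x\eta+O(\eta^2)].
\tag{4}
$$

Varying the eigenvalue equation along $Y$ and projecting it on $Y$ gives $(c-c_s)\,Y^TJY=\mathcal E'''[Y,Y,Y]$. Hence

$$
\gamma\,\hat q_x=\frac{k_1\,\mathcal E'''[Y,Y,Y]}{2c_s\,U\,(NV+SU)} .
\tag{5}
$$

This holds at any Raman coupling and density, provided $c_s$ is nonzero and nondegenerate.

Two exact symmetries constrain $\mathcal E$. Time reversal, $\Psi\to\sigma_x\Psi^*$, changes the signs of $s$ and $\mathbf v$. The reflection $x\to-x$, combined with $\sigma_x$, changes the signs of $s$, $v_x$ and $\mathbf k_\perp$. For $\hat q_x=0$ the crystal eigenvector $(0,S,0,U)$ is odd under this reflection, so the right side of Eq. (5) vanishes. Pure tilt waves thus have no quadratic self-interaction at any coupling. No such rule protects other directions.

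*Perturbation approach in infinite systems.—* We evaluate $\mathcal E$ in two regimes (Secs. I and II of the Supplemental Material, SM):

- **(A)** weak coupling at any density, with small parameter $\epsilon=\tilde\Omega^2$;
- **(B)** low density at any coupling inside the stripe phase, with small parameter $\epsilon=\sqrt{G_{nn}/E_r}$.

At leading order, both regimes reduce to a symmetric mixture with parameters

$$
G_n=G_{nn}\Big(1+\frac{\tilde\Omega^2}{2}\Big),\qquad
G_s=G_{ss}(1-\tilde\Omega^2)-\frac{\tilde\Omega^2}{2}G_{nn},\qquad
M=\frac1{1-\tilde\Omega^2\hat q_x^2},
\tag{6}
$$

and sound velocities $c_{n,s}=\sqrt{G_{n,s}/M}$. In regime (A), the $\tilde\Omega^2$ terms in Eq. (6) are dropped at this order. The leading terms that are odd under the exchange $(S,U)\to(-S,-U)$ are

$$
\mathcal E_{\rm odd}=\hat q_x\,(aNU+bSV+CS^2U+DU^3).
\tag{7}
$$

The coefficients $C$ and $D$ act directly on the crystal wave. The coefficients $a$ and $b$ mix a density component into it, which then couples through the ordinary hydrodynamic nonlinearity. Their combined effect is (SM, Sec. III)

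$$
\gamma=3k_1\left[\frac{\bar nC-b}{G_s}+\frac{MD}{\bar n}-\frac{3(a+b)}{2(G_n-G_s)}\right].
\tag{8}
$$

In regime (A), let $\alpha_n=G_{nn}/2E_r$, $\alpha_s=G_{ss}/2E_r$ and $A_{n,s}=1+\alpha_{n,s}$. We find

$$
\gamma=\tfrac32\tilde\Omega^2\,(f_1+f_2-f_3)+O(\tilde\Omega^4),
\tag{9}
$$

where

$$
\begin{aligned}
f_1&=\frac{1+2\alpha_n}{A_n}+\frac{2\alpha_s}{A_n^3}-\frac{2\alpha_n^2}{A_n^3A_s}-\frac1{A_n^2A_s^2},\\
f_2&=\hat q_x^2\,\frac{1+2\alpha_n+15\alpha_n^2+14\alpha_n^3+4\alpha_n^4}{A_n^4}-\frac{2\alpha_n^2(2+\alpha_n)}{A_n^3},\\
f_3&=\frac{3}{2(\alpha_n-\alpha_s)}\left[\frac{2\alpha_n^2}{A_n^3}+\frac{\alpha_s}{A_n^2}+\frac{\alpha_s}{A_nA_s}\right].
\end{aligned}
\tag{10}
$$

In regime (B) we find, to all orders in the Raman coupling,

$$
\gamma=\frac32\,\tilde\Omega^2(1-\tilde\Omega^2)\left[\frac{\hat q_x^2}{1-\tilde\Omega^2\hat q_x^2}-\frac{3G_{ss}}{G_{nn}(1+\tilde\Omega^2)-G_{ss}(1-\tilde\Omega^2)}\right].
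\tag{11}
$$

Equations (9)–(11) are our central result. The two calculations are independent and agree in their common limit, where $\gamma=\frac32\tilde\Omega^2[\hat q_x^2-3g_{ss}/(g_{nn}-g_{ss})]$.

Equation (11) shows that $\gamma$ stays finite as the density tends to zero, and that it can have either sign. It also contains no pole at $G_s=0$, where the crystal mode softens, because $\bar nC=b$ at this order. The expansion itself requires $G_s\gg G_{nn}^2/E_r$.

The nonlinearity competes with dispersion when the polarization $P=S/\bar n=k_1\eta/Mc_s$ and the reduced wave number $q/Mc_s$ are both of order $\epsilon$. A pulse moving along $\hat{\mathbf q}$ then obeys

$$
\partial_tP+c_s(1+\Lambda P-\mu P^2)\,\partial_\xi P-\frac{\partial_\xi^3P}{8M^2c_s}=0,
\tag{12}
$$

with

$$
\Lambda=\gamma\hat q_x\frac{Mc_s}{k_1},\qquad \mu=\frac{3(4G_n+5G_s)}{4(G_n-G_s)} .
\tag{13}
$$

The form of this Gardner equation, its dispersion and the coefficient $\mu$ are those of Ref. [11]. The new term is $\Lambda$. It changes sign with the direction of propagation, whereas the quadratic term caused by unequal intraspecies couplings does not.

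*Spin quench at finite amplitude.—* We return to the protocol of Ref. [6], in which a static perturbation $-\lambda E_r\sigma_z\cos(\mathbf q\cdot\mathbf r)$ is removed at $t=0$. We take the removal to be fast for the phonons and slow for the gapped bands. At the antinodes the stripes start to move with velocity

$$
v_s=\frac{\lambda k_0}{2}\Big(1-\frac b{k_1}\Big),\qquad b=\frac{\partial^2\mathcal E}{\partial s\,\partial v_x}.
\tag{14}
$$

In regime (A) this reproduces Eq. (9) of Ref. [6]. In regime (B) it becomes $v_s=\frac12\lambda k_0[1-\tilde\Omega^2(G_{nn}+2G_{ss})/4E_r]$.

The initial polarization amplitude is $P_0=k_1v_s/G_s$. For $P_0\ll q/Mc_s\ll1$ and $|\Lambda|P_0\ll(q/Mc_s)^2$, the fringe phase evolves as (SM, Sec. IV)

$$
\begin{aligned}
\delta\chi={}&-\frac{2k_1v_s}{c_sq}\,\sin(\omega t)\cos(\mathbf q\cdot\mathbf r)\\
&-\gamma\hat q_x\,\frac{k_1v_s^2}{2c_s}\,\frac{\sin(\Delta\omega\,t/2)}{\Delta\omega}\,\sin\!\Big[\Big(2\omega+\frac{\Delta\omega}2\Big)t\Big]\sin(2\mathbf q\cdot\mathbf r).
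\end{aligned}
\tag{15}
$$

Here $\Delta\omega=\omega_{2q}-2\omega_q=3q^3/4M^2c_s$, and $\omega_q$ is the Bogoliubov frequency of the crystal branch. Averaged over the beat period $2\pi/\Delta\omega$, the oscillation frequency is

$$
\omega=\omega_q\left[1-P_0^2\left(\frac{\mu}{48}+\frac{G_s}{32G_n}+\frac{\Lambda^2M^2c_s^2}{12q^2}\right)\right].
\tag{16}
$$

The first line of Eq. (15), with $\omega=c_sq$, is the result of Ref. [6]. The second line is a resonant second harmonic. It grows linearly in time until dispersion limits it, at a relative amplitude $|\Lambda|P_0(Mc_s/q)^2/3$. Since this ratio grows as $q^{-2}$, the linear result fails at fixed $\lambda$ for long enough waves and times.

A symmetric mixture has no second harmonic at any order in $\lambda$. In that model the quench is invariant under exchange of the components combined with a shift by half a wavelength. This forces $\delta\chi(\xi+\pi/q)=-\delta\chi(\xi)$.

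*Solitons and phonon decay.—* Equation (12) has two known families of solitons [11], with velocity $c_s(1-d)$ and $d>0$:

$$
P=\frac{6d}{\pm B\cosh\!\big[\sqrt{8d}\,Mc_s\big(\xi-c_s(1-d)t\big)\big]-\Lambda},\qquad B=\sqrt{\Lambda^2+6\mu d}.
\tag{17}
$$

For $\hat{\mathbf q}=\mathbf e_x$, the upper sign is a local compression of the stripes and the lower sign a dilatation. The fringe phase changes across the soliton by

$$
\Delta\chi=\pm2\sqrt{3/\mu}\,\arccos(\mp\Lambda/B).
\tag{18}
$$

For $\Lambda=0$ and $G_s\ll G_n$, this is the $\pm\pi$ jump of a magnetic soliton [13]. With SOC the two families differ. If $\Lambda>0$, the dilatation soliton disappears as $d\to0$. The compression soliton instead tends to a Lorentzian of height $2\Lambda/\mu$, which moves at the speed of sound and carries $\sqrt{3/\mu}$ additional fringes. For $G_s\ll G_n$ this is one extra stripe. If $\Lambda<0$, the roles are exchanged.

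The same cubic energy allows a crystal phonon to split into two. This is the analog of Beliaev damping [14], previously studied for the nonstriped SOC phases [15]. In three dimensions and at zero temperature, the phonon number decays at the rate (SM, Sec. V)

$$
\Gamma=\frac{\gamma^2\hat q_x^2\,c_s^2\,q^5}{240\pi\,\bar n\,k_1^2}\sqrt{\frac{1-\tilde\Omega^2\hat q_x^2}{1-\tilde\Omega^2}}\qquad(q\to0).
\tag{19}
$$

The other two-phonon channels are closed because $c_n>c_s$. The rate scales as $\Omega^4$ at weak coupling and vanishes for propagation along the stripes.

*Experimental perspectives.—* The second harmonic is the most direct signature, and calls for fringe imaging [7] in a uniform sample. As an example, take $G_{nn}=E_r$, $G_{ss}=E_r/4$ and $\hat{\mathbf q}=\mathbf e_x$. Equation (9) then gives $\gamma\simeq1.46\,\tilde\Omega^2$, or about $0.09$ at $\Omega=E_r$. For $P_0=0.1$ and $q=0.2Mc_s$, corresponding to a wavelength of about 28 fringes, the second harmonic reaches roughly 3% of the fundamental after 17 periods.

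Two tests separate this signal from imperfections. First, it must vanish when $\mathbf q$ points along the stripes. Second, a population imbalance or unequal intraspecies couplings produce a second harmonic proportional to $\cos(2\mathbf q\cdot\mathbf r)$, in quadrature with the one in Eq. (15).

In conclusion, the stripes of a SOC supersolid form an anharmonic crystal, with a Grüneisen parameter that a symmetric mixture model does not capture. Our results are asymptotic expansions of GP theory in an infinite system, supplemented by the golden rule for Eq. (19). They have not been compared with simulations. When both the density and the Raman coupling are large, Eq. (5) still applies, but $\mathcal E$ must be computed numerically.

---

# Supplemental Material

We derive the equation of state at weak coupling (Sec. I) and at low density (Sec. II), the wave equation (Sec. III), the response to a spin quench (Sec. IV), and the soliton shift and decay rate (Sec. V).

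## I. Equation of state at weak Raman coupling

At $\Omega=0$ the two components have phases $\theta\pm\varphi$, densities $n_{\uparrow,\downarrow}=n(1\pm P)/2$ with $P=s/n$, and velocities $\mathbf v_{\uparrow,\downarrow}=\mathbf v\pm\mathbf u$ with $\mathbf u=\mathbf k-k_0\mathbf e_x$. Their energy density is

$$
\mathcal E^{(0)}=\tfrac n2(v^2+u^2)+s\,\mathbf v\cdot\mathbf u+\tfrac12g_{nn}n^2+\tfrac12g_{ss}s^2 .
\tag{S1}
$$

The Raman energy $\Omega\sqrt{n_\uparrow n_\downarrow}\cos(\theta_\uparrow-\theta_\downarrow)$ drives this state at wave vector $2\mathbf k$ and frequency $-\partial_t\chi=2\,\partial\mathcal E^{(0)}/\partial s$. We measure energies in units of $2k_0^2$, evaluate $\alpha_{n,s}$ at density $n$, and define

$$
\varepsilon=\frac{k^2}{k_0^2},\qquad \kappa=\frac{k_x}{k_0},\qquad \tau=2\varepsilon-\kappa,\qquad \Delta=\alpha_sP-\frac{v_x}{k_0}.
$$

In the frame of component $i$, the drive has frequency $\nu_i=-(\partial_t+\mathbf v_i\cdot\nabla)\chi$. In our units, $\nu_{\uparrow,\downarrow}=\Delta\mp(\tau-\kappa)/2$.

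The linear response has the form $\delta n_i=2n_iX_i\cos\chi$ and $\delta\theta_i=Z_i\sin\chi$. Inserting it into the GP Lagrangian and averaging over $\chi$ gives, at second order,

$$
\begin{aligned}
\frac{\mathcal L^{(2)}}{2k_0^2}={}&\sum_in_i\Big[\nu_iX_iZ_i-\frac\varepsilon2(X_i^2+Z_i^2)\Big]-\sum_{ij}\frac{\mathsf g_{ij}}{n}\,n_in_jX_iX_j\\
&-\frac{\tilde\Omega}2\sqrt{n_\uparrow n_\downarrow}\,(X_\uparrow+X_\downarrow-Z_\uparrow+Z_\downarrow).
\end{aligned}
\tag{S2}
$$

Here $\mathsf g_{ij}=(\alpha_n+\alpha_s)/2$ for $i=j$ and $(\alpha_n-\alpha_s)/2$ otherwise. Since $\mathcal E$ and $\mathcal L$ are related by a Legendre transformation, $\mathcal E^{(2)}$ is minus the stationary value of $\mathcal L^{(2)}$.

Eliminating first $Z_i$ and then $X_i$ gives

$$
\mathcal E^{(2)}=-\frac{\tilde\Omega^2k_0^2n}{4}\,\Phi,\qquad
\Phi=\frac1\varepsilon\Big[1+\frac{1-P^2}{2}\,\mathbf t\cdot\mathsf K^{-1}\mathbf t\Big],
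\tag{S3}
$$

where

$$
t_{\uparrow,\downarrow}=\frac{\tau\mp\Delta}{1\pm P},\qquad
\mathsf K={\rm diag}\big[t_\uparrow(\kappa+\Delta),\,t_\downarrow(\kappa-\Delta)\big]+\varepsilon\,\mathsf g .
$$

Inverting the $2\times2$ matrix gives $\Phi=\mathcal N/\mathcal Z$, with $\mathcal Z=(1-P^2)\det\mathsf K$ and

$$
\begin{aligned}
\mathcal N={}&2(\tau^2-\Delta^2)(\kappa+P\Delta)+\alpha_n(\kappa\tau+2\varepsilon P\Delta+P^2\tau^2)\\
&+\alpha_s\big[2\varepsilon(\tau+P\Delta)-(1-P^2)\Delta^2\big]+\varepsilon\alpha_n\alpha_s(1-P^2),\\
\mathcal Z={}&(\tau^2-\Delta^2)(\kappa^2-\Delta^2)+\varepsilon(\alpha_n+\alpha_s)\big[\kappa\tau-\Delta^2+(\kappa-\tau)P\Delta\big]\\
&+\varepsilon^2\alpha_n\alpha_s(1-P^2).
\end{aligned}
\tag{S4}
$$

This holds for arbitrary polarization, flow and strain, as long as $\mathcal Z\neq0$. At the ground state $\mathcal Z=A_nA_s>0$.

**Expansion in the strain.** Let $\zeta=u_x/k_0$, so that $\kappa=1+\zeta$ and $\tau=1+3\zeta+2u^2/k_0^2$. For $P=\Delta=0$, Eq. (S4) reduces to $\Phi_0=2/[\kappa+\alpha_n\tau/(2\tau+\alpha_n)]$. To third order in $\mathbf u$,

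$$
\begin{aligned}
\Phi_0={}&\frac{2+\alpha_n}{A_n}-2\Big(1-\frac{\alpha_n}{A_n^2}\Big)\zeta
+\frac{2+3\alpha_n+8\alpha_n^2+3\alpha_n^3}{A_n^3}\,\zeta^2-\frac{\alpha_n^2}{A_n^2}\frac{u_\perp^2}{k_0^2}\\
&-2\,\frac{1+2\alpha_n+15\alpha_n^2+14\alpha_n^3+4\alpha_n^4}{A_n^4}\,\zeta^3+\frac{4\alpha_n^2(2+\alpha_n)}{A_n^3}\,\frac{\zeta u^2}{k_0^2}.
\end{aligned}
\tag{S5}
$$

**Expansion in the polarization.** At $\zeta=0$, the coefficients of $P\Delta$ and $\Delta^2$ in $\Phi$ are $2(1+\alpha_n+\alpha_s)/(A_nA_s)$ and $A_n^{-2}+A_s^{-1}$. Substituting for $\Delta$ gives the mixed term

$$
-2\Big(1+\frac{\alpha_s}{A_nA_s}+\frac{\alpha_s}{A_n^2}\Big)\frac{Pv_x}{k_0}.
\tag{S6}
$$

At $v_x=0$, the coefficient of $P^2$ in $\Phi$ is $H(\zeta)=(\mathcal N_2-\Phi_0\mathcal Z_2)/\mathcal Z_0$, where

$$
\begin{aligned}
\mathcal Z_0&=(\kappa\tau+\varepsilon\alpha_n)(\kappa\tau+\varepsilon\alpha_s),\\
\mathcal N_2&=\tau^2(\alpha_n+2\alpha_s)+\varepsilon\alpha_n\alpha_s+\alpha_s^2(\tau-\kappa)-\alpha_s^3,\\
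\mathcal Z_2&=-\alpha_s^2(\tau^2+\kappa^2)+\varepsilon\alpha_s(\alpha_n+\alpha_s)(\kappa-\tau-\alpha_s)-\varepsilon^2\alpha_n\alpha_s .
\end{aligned}
$$

At $\zeta=0$ one has $(\kappa,\tau,\varepsilon)=(1,1,1)$, with $\zeta$ derivatives $(1,3,2)$. Therefore

$$
H(0)=\frac{\alpha_nA_n+\alpha_s(2+5\alpha_n+2\alpha_n^2)+\alpha_s^2(2+\alpha_n)^2+\alpha_s^3}{A_n^2A_s},\qquad
H'(0)=-\frac{2W}{A_n^3A_s^2},
\tag{S7}
$$

where

$$
\begin{aligned}
W={}&\alpha_nA_n+2\alpha_s(1+4\alpha_n+3\alpha_n^2+\alpha_n^3)+\alpha_s^2(7+13\alpha_n+10\alpha_n^2+4\alpha_n^3)\\
&+\alpha_s^3(6+5\alpha_n+5\alpha_n^2+2\alpha_n^3)+2\alpha_s^4 .
\end{aligned}
$$

**Coefficients of Eq. (7).** The energy contains terms $\mathcal A(n)\,u_x+\mathcal B\,sv_x$. The first displaces the equilibrium wave vector. Expanding the kinetic energy (S1) about the displaced value gives

$$
a=\bar n\,\frac{d}{dn}\Big(\frac{\mathcal A}{n}\Big),\qquad b=\mathcal B-\frac{\mathcal A}{\bar n}.
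\tag{S8}
$$

From Eqs. (S3) and (S5)–(S8) we obtain

$$
\begin{aligned}
a&=-\frac{\tilde\Omega^2k_0}2\,\frac{\alpha_n(1-\alpha_n)}{A_n^3},&
b&=\frac{\tilde\Omega^2k_0}2\Big[\frac{\alpha_n+\alpha_s}{A_n^2}+\frac{\alpha_s}{A_nA_s}\Big],\\
\bar nC&=\frac{\tilde\Omega^2k_0}2\,\frac{W}{A_n^3A_s^2},&
D&=\frac{\tilde\Omega^2\bar n}{2k_0}\,f_2 .
\end{aligned}
\tag{S9}
$$

Subtraction gives $\bar nC-b=\frac12\tilde\Omega^2k_0\,\alpha_sf_1$. Inserting these expressions into Eq. (8), with $G_{n,s}=\alpha_{n,s}k_0^2$, gives Eqs. (9) and (10).

**Checks.** The linear and quadratic terms above give

$$
k_1=k_0\Big[1-\frac{\tilde\Omega^2}2\Big(1-\frac{\alpha_n}{A_n^2}\Big)\Big],
$$

$$
\frac{c_s}{\sqrt{G_{ss}}}=1-\frac{\tilde\Omega^2}{4}\Big[\frac{H(0)}{\alpha_s}+\hat q_x^2\,\frac{2+3\alpha_n+8\alpha_n^2+3\alpha_n^3}{A_n^3}-\hat q_\perp^2\frac{\alpha_n^2}{A_n^2}\Big].
$$

These coincide with the stripe wave vector and the longitudinal and transverse spin sound velocities of Refs. [5,6]. Moreover, $b=2\beta\tilde\Omega^2k_0$, where $\beta$ is the coefficient in Eq. (9) of Ref. [6].

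## II. Equation of state at low density

To first order in the interactions, $\mathcal E$ is the energy of two lower-band plane waves with momenta $\mathbf v\pm\mathbf k$ and densities $n_\pm=(n\pm s)/2$. Higher harmonics and the upper band are separated by energies of order $E_r$. They enter only at second order.

The lower band and its spinor are

$$
e(\mathbf p)=\frac{p^2+k_0^2}2-R,\qquad
\begin{pmatrix}\cos(\vartheta/2)\\-\sin(\vartheta/2)\end{pmatrix},
$$

where $R=\sqrt{k_0^2p_x^2+\Omega^2/4}$ and $\cos\vartheta=k_0p_x/R$. Let $z=\sqrt{1-\tilde\Omega^2}$ and $y=z\tilde\Omega^2/k_0$. At the minimum $p_x=k_0z$ one has $\partial_{p_x}^2e=z^2$ and $\partial_{p_x}^3e=3y$. The second derivative gives the mass $M$ in Eq. (6).

Averaged over a fringe, the interaction energy is

$$
\begin{aligned}
\mathcal E_{\rm int}={}&\frac{g_{nn}}2\Big\{n^2+n_+n_-[1+\cos(\vartheta_+-\vartheta_-)]\Big\}\\
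&+\frac{g_{ss}}2\Big\{(n_+\cos\vartheta_++n_-\cos\vartheta_-)^2+n_+n_-[1+\cos(\vartheta_++\vartheta_-)]\Big\}.
\end{aligned}
\tag{S10}
$$

Now set $\mathbf u=\mathbf k-k_0z\,\mathbf e_x$. To first order in $u_x$ and $v_x$,

$$
\cos\vartheta_\pm=\pm z+\frac{\tilde\Omega^2}{k_0}(v_x\pm u_x),\qquad
1+\cos(\vartheta_+-\vartheta_-)=2\tilde\Omega^2-4yu_x,
$$

while $1+\cos(\vartheta_++\vartheta_-)$ is of second order. Hence

$$
\mathcal E_{\rm int}=\frac{G_nn^2+G_ss^2}{2\bar n}-\frac{g_{nn}y}2\,(n^2-s^2)\,u_x+g_{ss}y\,s\,(nv_x+su_x).
\tag{S11}
$$

The skewness of the wells adds $\frac y2[n_+(u_x+v_x)^3+n_-(u_x-v_x)^3]$. Equation (S8) holds for any effective mass, and gives

$$
a=-\frac{yG_{nn}}2,\qquad b=\bar nC=y\Big(G_{ss}+\frac{G_{nn}}2\Big),\qquad D=\frac{\bar ny}{2}\,\hat q_x^2 .
\tag{S12}
$$

Inserting these into Eq. (8), with $k_1y=\tilde\Omega^2(1-\tilde\Omega^2)$, gives Eq. (11).

## III. Reduction to the wave equation

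In this section $c=c_s$. We measure $N,S$ in units of $\bar n$ and $V,U,\partial_\xi$ in units of $Mc$. The four coefficients of Eq. (7) are then of order $\epsilon$ in both regimes. For a crystal wave we take $S,U,\partial_\xi=O(\epsilon)$. The equations below show that $N,V=O(\epsilon^2)$.

Inversion combined with time reversal maps $\xi\to-\xi$ and leaves $Y$ unchanged, so gradient terms contain an even number of derivatives. The only one needed is the quantum pressure of the mixture. Through order $\epsilon^4$,

$$
\mathcal E=\frac{\bar n(V^2+U^2)+NU^2+2SVU}{2M}+\frac{G_nN^2+G_sS^2}{2\bar n}+\frac{(\partial_\xi S)^2}{8M\bar n}+\mathcal E_{\rm odd}.
\tag{S13}
$$

We have absorbed the corrections to the quadratic exchange-even terms into $M$ and $G_{n,s}$. They fix the precise value of $c$ and change the nonlinear coefficients only at higher order. The equations of motion are

$$
\begin{aligned}
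\partial_tN+\partial_\xi\big[(\bar nV+SU)/M+\hat q_xbS\big]&=0,\\
\partial_tV+\partial_\xi\big[G_nN/\bar n+U^2/2M+\hat q_xaU\big]&=0,\\
\partial_tS+\partial_\xi\big[\bar nU/M+R_U\big]&=0,\\
\partial_tU+\partial_\xi\big[G_sS/\bar n+R_S\big]&=0,
\end{aligned}
\tag{S14}
$$

with the third-order terms

$$
\begin{aligned}
R_U&=\frac{NU+SV}M+\hat q_x(aN+CS^2+3DU^2),\\
R_S&=\frac{VU}M+\hat q_x(bV+2CSU)-\frac{\partial_\xi^2S}{4M\bar n}.
\end{aligned}
$$

For a pulse moving along $\hat{\mathbf q}$, the leading order gives $S=\bar nP$, $U=McP$ and $\partial_t=-c\,\partial_\xi$. Define

$$
\rho=\frac N{\bar n},\qquad w=\frac V{Mc},\qquad \tilde a=\frac{\hat q_xa}c,\qquad \tilde b=\frac{\hat q_xb}c,\qquad r=\frac{G_s}{G_n-G_s}.
$$

The first two lines of Eq. (S14) integrate to $\rho=w+P^2+\tilde bP$ and $w=(G_n/G_s)\rho+P^2/2+\tilde aP$. Their solution is

$$
\rho=-r\big[\tfrac32P^2+(\tilde a+\tilde b)P\big],\qquad w=\rho-P^2-\tilde bP .
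\tag{S15}
$$

The last two lines combine into an equation for $P=\frac12(S/\bar n+U/Mc)$:

$$
\partial_tP+c\,\partial_\xi(P+\mathcal F)=0,\qquad 2\mathcal F=\frac{R_U}{\bar nc}+\frac{R_S}{Mc^2}.
$$

Inserting Eq. (S15) gives

$$
\begin{aligned}
2\mathcal F={}&-\big(2+\tfrac92r\big)P^3
+\Big[3\hat q_x\Big(\frac{\bar nC-b}{c}+\frac{DM^2c}{\bar n}\Big)-\tfrac92r(\tilde a+\tilde b)\Big]P^2\\
&-\big[\tilde b^2+r(\tilde a+\tilde b)^2\big]P-\frac{\partial_\xi^2P}{4M^2c^2}.
\end{aligned}
\tag{S16}
$$

The term linear in $P$ is part of the exact sound velocity. The cubic term gives $\mu=3+27r/4$, which is the value in Eq. (13). The coefficient of $P^2$ in Eq. (S16) is $\Lambda$. Using $G_s=Mc^2$ and $P=k_1\eta/Mc$, we obtain Eqs. (8) and (12).

## IV. Response to a spin quench

**Initial conditions.** By the Hellmann–Feynman theorem, the mean bare spin density is $\bar s_z=(nv_x+sk_x-\partial\mathcal E/\partial v_x)/k_0$ [9]. Before the quench, equilibrium in the field $h=\lambda E_r\cos q\xi$ requires

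$$
\frac{\partial\mathcal E}{\partial s}=h\,\frac{\partial\bar s_z}{\partial s}=h\,\frac{k_1-b}{k_0}.
$$

After the quench, $\partial_t\chi=-2\,\partial\mathcal E/\partial s=-2k_1v_s\cos q\xi$, which gives Eq. (14). Time reversal implies that the initial strain vanishes at first order in $\lambda$. The density branch enters $\chi$ with relative weight $O(\epsilon^2)$ and is neglected. We exclude the isolated resonance $c_n=3c_s$.

The linear solution is then a sum of two traveling waves,

$$
\eta=\eta_0\big[\cos(q\xi-\omega_qt)-\cos(q\xi+\omega_qt)\big],\qquad \eta_0=\frac{v_s}{2c_s}.
$$

**Second harmonic.** Products of the two counterpropagating waves are not resonant at second order, so each wave can be treated separately. For the first, write $\eta=\eta_0\cos\psi+{\rm Re}(\eta_2e^{2i\psi})$ with $\psi=q\xi-\omega_qt$. Equation (12) gives

$$
\dot\eta_2+i\Delta\omega\,\eta_2=-if,\qquad f=\tfrac12\gamma\hat q_xc_sq\,\eta_0^2,\qquad \eta_2(0)=0 .
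\tag{S17}
$$

The solution is $\eta_2=-f(1-e^{-i\Delta\omega t})/\Delta\omega$. The resulting strain is $fT\sin(2q\xi-\bar\omega t)$, where

$$
T=\frac{2\sin(\Delta\omega\,t/2)}{\Delta\omega},\qquad \bar\omega=2\omega_q+\frac{\Delta\omega}2 .
$$

The other wave follows by time reversal and contributes $-fT\sin(2q\xi+\bar\omega t)$. The sum is $-2fT\cos(2q\xi)\sin\bar\omega t$. Integrating $\partial_\xi\delta\chi=2k_1\eta$ gives the second line of Eq. (15), valid for times of order $1/\Delta\omega$.

If the quadratic term comes instead from an asymmetry between the components, it has opposite signs for the two waves when written in terms of $\eta$. The sum is then proportional to $\sin(2q\xi)\cos\bar\omega t$, which is the quadrature signal mentioned in the main text.

**Frequency shift.** The mean value $-f/\Delta\omega$ of $\eta_2$ acts back on the fundamental. It changes the frequency by the relative amount $-\gamma\hat q_xf/(2\Delta\omega)$, which is the last term of Eq. (16).

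The other terms follow from Eq. (S14) without $\mathcal E_{\rm odd}$ and dispersion. We measure $\xi$ in units of $1/q$ and $t$ in units of $1/c_sq$. The standing wave is $S/\bar n=P_0\cos t\cos\xi$ and $U/Mc_s=P_0\sin t\sin\xi$. At fixed atom number and phase winding, it drives

$$
\rho=(\rho_0+\rho_2\cos2t)\cos2\xi,\qquad w=w_2\sin2t\,\sin2\xi,
$$

with

$$
\rho_0=\frac{G_s}{G_n}\frac{P_0^2}8,\qquad \rho_2=-\frac{3rP_0^2}8,\qquad w_2=-\frac{(3r+2)P_0^2}8 .
$$

Projecting the last two lines of Eq. (S14) on the fundamental gives

$$
\Big(\frac{\omega}{\omega_q}\Big)^2=\Big(1-\frac{\rho_0}2+\frac{\rho_2}4+\frac{w_2}4\Big)\Big(1+\frac{w_2}4\Big).
$$

To order $P_0^2$, the relative frequency shift is $-P_0^2(\mu/48+G_s/32G_n)$. This completes Eq. (16).

## V. Soliton shift and decay rate

**Solitons.** For a localized wave of velocity $c_s(1-d)$, Eq. (12) integrates twice to

$$
\frac{(P')^2}{8M^2c_s^2}=d\,P^2+\frac\Lambda3P^3-\frac\mu6P^4 .
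$$

The right side becomes quadratic under the substitution $P\to1/P$, and the solution is Eq. (17). The phase jump is $\Delta\chi=2Mc_s\int P\,d\xi$. Equation (18) follows from

$$
\int_{-\infty}^{\infty}\frac{dx}{B\cosh x\mp\Lambda}=\frac{2\arccos(\mp\Lambda/B)}{\sqrt{B^2-\Lambda^2}} .
$$

**Decay rate.** On the crystal eigenvector, the quadratic energy is $c_s(NV+SU)=\mathcal K\eta^2$, with $\mathcal K=\bar nk_1^2/M$ at leading order. By Eq. (5), the cubic energy is $\frac13\gamma\hat q_x\mathcal K\eta^3$. Quantization in a volume $\mathcal V$ gives

$$
\eta=\sum_{\mathbf q}\sqrt{\frac{\omega_q}{2\mathcal K\mathcal V}}\,\big(\hat a_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}+{\rm H.c.}\big).
$$

The dispersion curves upward, so the decay $\mathbf q\to\mathbf q_1+\mathbf q_2$ is allowed. As $q\to0$ it becomes collinear, and the vertex is the one just given. Its squared matrix element is

$$
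|\mathcal M|^2=\frac{\gamma^2\hat q_x^2\,\omega\,\omega_1\omega_2}{2\mathcal K\mathcal V}.
$$

Rescaling $q_x$ by $z=\sqrt{1-\tilde\Omega^2}$ makes the spectrum isotropic, with velocity $\sqrt{G_s}$. The angular integration then gives

$$
\frac1{\mathcal V}\sum_{\mathbf q_1}\delta(\omega-\omega_1-\omega_2)\;\to\;\frac{1}{4\pi^2zG_s^{3/2}\,\omega}\int_0^\omega d\omega_1\,\omega_1\omega_2 ,
$$

with $\omega_2=\omega-\omega_1$. Including a factor $1/2$ for identical final phonons, the golden rule yields

$$
\Gamma=\pi\sum_{\mathbf q_1}|\mathcal M|^2\,\delta(\omega-\omega_1-\omega_2)=\frac{\gamma^2\hat q_x^2\,\omega^5}{240\pi\,z\,\mathcal K\,G_s^{3/2}} .
$$

With $\omega=c_sq$ and $G_s=Mc_s^2$, this is Eq. (19). As a check, the same formula applies to an ordinary condensate if one sets $\gamma\hat q_x\to3/2$, $\mathcal K\to\bar nc^2$, $G_s\to c^2$ and $z\to1$. It then returns Beliaev's rate $3q^5/(320\pi\bar n)$ [14].
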